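\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\solc}{sc}
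\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The solvability cardinals of the Baire classes
and of the classes of measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A difference equation has the form $\sum_{i=1}^n a_if(x+b_i)=g(x)$, with
$f:\RR\to\RR$ unknown. For a class $\iF$ of real functions, Elekes and
Laczkovich defined $\solc(\iF)$ as the least cardinal $\kappa$ such that
solvability in $\iF$ of any system of difference equations can be tested on
its subsystems of size less than $\kappa$. They conjectured that the value
for the Baire class~1 functions is $\om_1$, and asked for the values for the
Borel, Lebesgue and Baire measurable functions.

We construct in ZFC a system without Borel solutions in which any fewer than
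$2^\om$ equations have a common Baire class~1 solution. Hence the conjecture
is false, and $\solc(\iF)$ takes its largest possible value $(2^\om)^+$ for
every class between Baire class~1 and Borel. For Lebesgue and Baire
measurable functions we show that the solvability cardinal equals a
combinatorial invariant of the null and the meager ideal, respectively, and
that it can lie strictly between the previously known bounds. We also prove
that every cardinal $2\le\kappa\le(2^\om)^+$ is a solvability cardinal.
\end{abstract}

\section{Preliminaries}

In his study of linear operators commuting with translations, Laczkovich
\cite[Theorem 2.2]{La} showed that a system of difference equations has a
solution as soon as its finite subsystems do. This compactness is usually
lost when the solutions are required to be regular. Elekes and Laczkovich
\cite{EL} introduced a cardinal measuring the loss and computed it for many
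classes of functions. The purpose of this paper is to determine it for the
classes they left open.

\begin{notation}
We write $\chi_A$ for the indicator of a set $A$, $\langle A\rangle$ for the
subgroup of $\RR$ generated by $A$, and $A+B$ for the algebraic sum. The
family of Baire class $\alpha$ functions on $\RR$ is $\iB_\alpha$. Recall
that a real function on a metric space is of Baire class~1 iff the preimages
of open sets are $F_\sigma$, and that this class is closed under sums,
products and uniform limits. The null and the meager ideal, on $\RR$ as well
as on the Cantor space $2^\om$, are denoted by $\iN$ and $\iM$. We write
$\iL_\iN$ for the class of Lebesgue measurable functions and $\iL_\iM$ for
the class of functions with the Baire property. Results of \cite{EL} are
numbered as in the arXiv version.
\end{notation}

\begin{definition}
Put $(T_bf)(x)=f(x+b)$ and $\Delta_b=T_b-T_0$. The finite real linear
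combinations of the $T_b$ are the \emph{difference operators}. They form a
commutative algebra $\iD$ without zero divisors. For $D\in\iD$, let $\supp D$
be the set of those $b$ for which $T_b$ has a nonzero coefficient in $D$. A
\emph{system} is a set $S\subset\iD\times\RR^\RR$, and $f$ \emph{solves} it
if $Df=g$ for all $(D,g)\in S$.
\end{definition}

\begin{definition}
The \emph{solvability cardinal} $\solc(\iF)$ of $\iF\subset\RR^\RR$ is the
least $\kappa$ such that every system with no solution in $\iF$ has a
subsystem of size less than $\kappa$ with no solution in $\iF$.
\end{definition}

One always has $\solc(\iF)\le(2^\om)^+$ \cite[Fact 1.6]{EL}. The value $\om$
and all successor values from $2$ to $(2^\om)^+$ are attained
\cite[Theorems 1.9 and 2.1]{EL}. Our first result shows that the remaining
values are attained too, which answers \cite[Question 1.10]{EL}.

\begin{theorem}\label{t:all}
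Every cardinal $2\le\kappa\le(2^\om)^+$ is of the form $\solc(\iF)$.
\end{theorem}

\begin{proof}
We may assume that $\kappa$ is an uncountable limit cardinal. We combine
perturbed copies of the classes used in \cite[Theorem 1.9]{EL}. For the
infinite cardinals $\lambda<\kappa$ choose distinct reals $r_\lambda$ and
rationally independent sets $B_\lambda\subset\RR$ of size $\lambda$. Put
\[
\iF_\lambda=\{r_\lambda\chi_{\{0\}}+
\chi_{\langle B_\lambda\setminus\{b\}\rangle}:b\in B_\lambda\},
\qquad \iF=\bigcup_\lambda\iF_\lambda .
\]
If $D\ne0$, then the solutions of $Df=g$ in $\iF$ lie in a single
$\iF_\lambda$. Indeed, let $f\in\iF_\lambda$ and $f'\in\iF_\mu$ be solutions,
and let $a,a'\ne0$ be periods of their second summands. Then
\[
0=\Delta_a\Delta_{a'}D(f-f')=(r_\lambda-r_\mu)\Delta_a\Delta_{a'}D\chi_{\{0\}}.
\]
No nonzero operator annihilates $\chi_{\{0\}}$, so $\lambda=\mu$.

Let $S$ have no solution in $\iF$. If all its operators are zero, then one of
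its equations is unsolvable. Otherwise one equation leaves at most $\lambda$
candidates for some $\lambda<\kappa$, and at most $\lambda$ further equations
exclude them all. Thus $\solc(\iF)\le\kappa$.

Now consider the system $\Delta_bf=r_\lambda\Delta_b\chi_{\{0\}}$
$(b\in B_\lambda)$. The element of $\iF_\lambda$ with index $b$ satisfies
every equation except the one with index $b$. So all proper subsystems are
solvable in $\iF$, while by the first paragraph the system itself is not.
Hence $\solc(\iF)>\lambda$ for every $\lambda<\kappa$.
\end{proof}

Section \ref{s:Borel} contains the main result, Theorem \ref{t:main}. It
implies that
\[
\solc(\iF)=(2^\om)^+\quad\text{whenever}\quad
\iB_1\subset\iF\subset\{f:f\text{ is Borel}\}.
\]
The lower bound $\om_2$ was proved for the Borel functions in
\cite[Theorem 6.2]{EL}, and for $\iB_\alpha$ with $\alpha\ge2$ by Elekes,
Kiss and Vidny\'anszky \cite{EKV}, who developed a theory of ranks for these
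classes. For $\iB_1$ the known lower bound was $\om_1$. It was conjectured to
be sharp, and this was confirmed for systems whose operators have at most two
terms \cite[Theorem 7.4]{EL}.

Section \ref{s:LB} deals with $\iL_\iI$ for $\iI=\iN,\iM$. We replace the
estimates
\begin{equation}\label{e:old}
[\cf(\non(\iI))]^+\le\solc(\iL_\iI)\le[\cof(\iI)]^+
\end{equation}
of \cite[Theorems 8.6 and 8.7]{EL} by an equality (Theorem \ref{t:tr}), and
we show that both inequalities in \eqref{e:old} can be strict. As usual,
$\non(\iI)$ is the least size of a set not in $\iI$, and $\cof(\iI)$ is the
least size of a cofinal subfamily of $\iI$.

\section{Baire class 1 and Borel functions}\label{s:Borel}

We shall construct Baire class~1 functions $F^c$ $(c\in2^\om)$ and consider
the equations that hold for all but at most one of them. A Borel solution of
this system has to behave, in a certain sense, like an average of the $F^c$
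with respect to atomless measures. The functions will be designed so that no
Borel function behaves in this way.

We need three lemmas and the following description of meager sets; see
\cite[Theorem 5.2]{Bl}.

\begin{fact}\label{f:meager}
A set $A\subset2^\om$ is meager iff there are $x^*\in2^\om$ and a partition
of $\om$ into consecutive finite intervals $I_0,I_1,\ldots$ such that each
$x\in A$ agrees with $x^*$ on only finitely many of the $I_l$.
\end{fact}

For $k\ge1$ let $K(k)$ be the space of all \emph{labelings}
$\tau:2^{<\om}\to\{0,\ldots,k-1,*\}$, with the product topology. For
$c\in2^\om$ let $\tau[c]$ be the first label different from $*$ along the
branch $c$, and let $\tau[c]=*$ if there is none. For $a<k$ the set
$\{\tau:\tau[c]=a\}$ is open. The constant labeling with value $a$ is denoted
by $\bar a$. Let $\tau^\ell$ be the random labeling that gives independent,
uniformly distributed labels from $\{0,\ldots,k-1\}$ to the nodes of length
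$\ell$, and $*$ to all other nodes.

\begin{lemma}\label{l:average}
Let $h:K(k)\to\RR$ be Borel. Assume that $\sum_{i=1}^n\alpha_ih(\tau_i)=0$
whenever the reals $\alpha_i$ and the labelings $\tau_i$ satisfy
\begin{equation}\label{e:rel}
\sum_{i:\,\tau_i[c]=a}\alpha_i=0\qquad(a<k)
\end{equation}
for all $c\in2^\om$ with at most one exception. Then
$h(\tau^\ell)\to\frac1k\sum_{a<k}h(\bar a)$ in probability as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Fix $a<k$. For an antichain $A\subset2^{<\om}$ let $m(A)=m_a(A)$ be the value
of $h$ at the labeling that is $a$ on $A$ and $*$ elsewhere. Write
$m(\sigma)$ for $m(\{\sigma\})$. For $s\in2^\om$ let $A_s$ be the antichain
of the minimal nodes that are not initial segments of $s$. By assumption, $m$
is finitely additive on the subsets of any antichain,
$m(\sigma)=m(\sigma0)+m(\sigma1)$, and both $m(A_s)$ and the value of $m$ at
the root are equal to $h(\bar a)$.

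We first show that for every antichain $A$
\begin{equation}\label{e:add}
m(A)=\sum_{\sigma\in A}m(\sigma),\quad\text{with absolute convergence.}
\end{equation}
This automatic countable additivity goes back to Christensen \cite{Ch}; we
include a proof. We may identify $A$ with $\om$, and its subsets with the
points of $2^\om$. Let $\eps>0$. As $m$ is Borel on this space, there are a
basic open set $U=\{X:X\cap[0,n)=X_0\}$ and a meager set $M$ such that the
oscillation of $m$ on $U\setminus M$ is at most $\eps$. Apply Fact
\ref{f:meager} to $M$. Let $X\in U$ be the set which, on $[n,\infty)$, agrees
with $x^*$ on the intervals of odd index and is empty on the others. If
$R\subset[n,\infty)$ is covered by the intervals of even index, then
$X,X\cup R\in U\setminus M$, so $|m(R)|\le\eps$. The same holds with the
parities exchanged. Hence $|m(R)|\le2\eps$ for all $R\subset[n,\infty)$. It
follows that $m(R)=\sum_{i\in R}m(\{i\})$ for every $R\subset\om$, which
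gives \eqref{e:add}.

Next put $v(\sigma)=\sup_\ell\sum\{|m(\sigma')|:\sigma'\supset\sigma,\
|\sigma'|=\ell\}$. Suppose $v(\sigma)=\infty$. Choose $\ell$ for which the
sum exceeds $|m(\sigma)|+2$, and an extension $\sigma'$ of length $\ell$ with
$v(\sigma')=\infty$. The other extensions contribute at least $1$ to the sum,
since otherwise $|m(\sigma')|<|m(\sigma)|+1$ and the sum would be too small.
Repeating this with $\sigma'$, and so on, we obtain an antichain violating
\eqref{e:add}. So $v$ is finite at the root. By the Riesz representation
theorem there is a finite signed Borel measure $\mu$ on $2^\om$ whose value
on the cylinder of each $\sigma$ is $m(\sigma)$. By \eqref{e:add},
$\mu(2^\om\setminus\{s\})=m(A_s)=\mu(2^\om)$ for every $s$. Thus $|\mu|$ has
no atoms, and by compactness $\max_{|\sigma|=\ell}|m(\sigma)|\to0$.
Consequently $\sum_{|\sigma|=\ell}m_a(\sigma)^2\to0$ for each $a<k$.

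Finally, the assumption gives
$h(\tau^\ell)=\sum_{|\sigma|=\ell}m_{\tau^\ell(\sigma)}(\sigma)$. This sum of
independent random variables has mean $\frac1k\sum_ah(\bar a)$, and its
variance is at most $\frac1k\sum_a\sum_{|\sigma|=\ell}m_a(\sigma)^2$, which
tends to $0$.
\end{proof}

The next two lemmas allow us to store a bounded Baire class~1 function in a
Baire class~1 function on $\RR$, so that its values can be read off by
difference operators.

\begin{lemma}\label{l:phi}
There are an operator $(A\varphi)(v)=\sum_d\alpha_d\varphi(v+d)$ on the
functions on $\ZZ^4$, given by a finite sum with real coefficients, and
functions $\varphi,\psi:\ZZ^4\to\RR$ tending to $0$ at infinity such that
\[
A\varphi=0,\quad A\psi=\varphi,\quad\varphi(0)=1,\quad\psi(0)=0,\quad
\sup_{v\ne0}|\varphi(v)|<1.
\]
\end{lemma}

\begin{proof}
The number $(2e^{i\theta}+1)/(e^{i\theta}+2)$ has modulus $1$. Write it as
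$e^{i\gamma(\theta)}$ with $\gamma$ real and smooth. Then
$\gamma'(\theta)=3/(5+4\cos\theta)$, so $\gamma''>0$ on $[1,2]$. For
$\theta\in[1,2]^3$ put
\[
z_l=e^{i\theta_l}\ \ (l=1,2,3),\qquad
z_0=\prod_{l=1}^3\frac{2z_l+1}{z_l+2},\qquad
e_\theta(v)=\prod_{l=0}^3z_l^{v_l}.
\]
Let $S_0,\ldots,S_3$ be the unit shifts in the four coordinates, and let
\[
A=S_0\prod_{l=1}^3(S_l+2)-\prod_{l=1}^3(2S_l+1).
\]
Then $Ae_\theta=0$ and $A(v_0e_\theta)=e_\theta\prod_{l=1}^3(2z_l+1)$.
Therefore the functions
\[
\Phi(v)=\int_{[1,2]^3}e_\theta(v)\,d\theta,\qquad
\Psi(v)=v_0\int_{[1,2]^3}\frac{e_\theta(v)}{\prod_{l=1}^3(2z_l+1)}\,d\theta
\]
satisfy $A\Phi=0$, $A\Psi=\Phi$, $\Phi(0)=1$ and $\Psi(0)=0$.

Each of the two integrals is a product of three integrals of the form
$\int_1^2e^{i(v_0\gamma(s)+v_ls)}w(s)\,ds$ with a fixed smooth $w$. The
second derivative of the phase is at least a positive constant times $|v_0|$
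in modulus. By van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}, such an
integral is $O(|v_0|^{-1/2})$, uniformly in $v_l$. Hence $\Phi$ and $\Psi$
tend to $0$ as $|v_0|\to\infty$, uniformly in $v_1,v_2,v_3$. For fixed $v_0$
they tend to $0$ by the Riemann--Lebesgue lemma. So they vanish at infinity.

If $|\Phi(v)|=1$, then $e_\theta(v)$ does not depend on $\theta$, so
$|\Phi(nv)|=1$ for all $n$, and $v=0$. Thus $\sup_{v\ne0}|\Phi(v)|<1$, and we
can take the real parts of $\Phi$ and $\Psi$.
\end{proof}

Fix $A,\varphi,\psi$ as above, and $0<q<1$ with $|\varphi(v)|\le q$ for
$v\ne0$. Put $\|\psi\|=\sup|\psi|$.

Let $H$ be a meager subgroup of $\RR$, and let $K$ be homeomorphic to
$2^\om$. As in \cite[Lemma 6.1]{EL}, we use an independent perfect set.
Mycielski's theorem \cite[19.1]{Ke} says that, given countably many meager
relations on $\RR$, there is a Cantor set in which no tuple of distinct
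points satisfies any of them. So there is a Cantor set $P\subset\RR$ such
that no nontrivial integer combination of distinct elements of $P$ lies in
$H$. Choose continuous injections $\iota_0,\ldots,\iota_3:K\to P$ with
disjoint ranges. For $v\in\ZZ^4$ and $t\in K$ put
\[
v\cdot t=\sum_{l=0}^3v_l\,\iota_l(t),\qquad
D_t=\sum_d\alpha_dT_{d\cdot t}\in\iD.
\]
Let $G$ be the group generated by the numbers $v\cdot t$. Then
$G\cap H=\{0\}$, and each $x\in G$ has a unique representation
$x=\sum_tx(t)\cdot t$, where $x(t)\in\ZZ^4$ and $\supp x=\{t:x(t)\ne0\}$ is
finite. For a tuple $\vv=(v^1,\ldots,v^m)$ of nonzero vectors, $m\ge1$, let
\[
X_\vv=\{v^1\cdot t_1+\ldots+v^m\cdot t_m:t_1,\ldots,t_m\in K
\text{ are distinct}\}.
\]
If $Z\subset H$ and $u:K\times Z\to\RR$, we define $\hat u:\RR\to\RR$ to be
$0$ outside $G+Z$, and
\[
\hat u(x+z)=\sum_{t\in K}u(t,z)\,\psi(x(t))\prod_{s\ne t}\varphi(x(s))
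\qquad(x\in G,\ z\in Z).
\]
Only the terms and factors indexed by $\supp x$ matter here, since
$\psi(0)=0$ and $\varphi(0)=1$.

\begin{lemma}\label{l:code}
Let $Z\subset H$ be closed in $\RR$, and let $u:K\times Z\to[-M,M]$ be of
Baire class~1.
\begin{enumerate}
\item[(i)] $D_t\hat u$ vanishes outside $G+Z$, and
$(D_t\hat u)(x+z)=u(t,z)\prod_s\varphi(x(s))$ for $x\in G$, $z\in Z$. In
particular, $(D_t\hat u)(z)=u(t,z)$.
\item[(ii)] For $\eps>0$, the set $\{|\hat u|>\eps\}$ is covered by finitely
many sets $X_\vv+Z$, where the length $m$ of each $\vv$ satisfies
$M\|\psi\|mq^{m-1}>\eps$.
\item[(iii)] $\hat u\in\iB_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $G+z$ the operator $D_t$ acts as $A$ in the variable $x(t)$. It kills the
terms containing $\varphi(x(t))$, and turns $\psi(x(t))$ into $\varphi(x(t))$
in the remaining term. This proves (i).

For distinct $t_1,\ldots,t_m$ we have
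\begin{equation}\label{e:stratum}
\hat u\Big(\sum_iv^i\cdot t_i+z\Big)=\sum_ic_iu(t_i,z),\quad\text{where}\quad
c_i=\psi(v^i)\prod_{l\ne i}\varphi(v^l).
\end{equation}
Here $\sum_i|c_i|\le\|\psi\|mq^{m-1}$, and for fixed $m$ this sum tends to
$0$ as $\max_i|v^i|\to\infty$. Since $\hat u=0$ on $Z$, (ii) follows.

Fix $\vv$, and define $\sigma:K^m\times Z\to\RR$ by
$\sigma(t_1,\ldots,t_m,z)=\sum_iv^i\cdot t_i+z$. Let $C\subset K^m$ be the
compact set of tuples with a repetition. If $(t_1,\ldots,t_m)\in C$, then the
support of $\sum_iv^i\cdot t_i$ has fewer than $m$ elements. Hence
\[
X_\vv+Z=\sigma(K^m\times Z)\setminus\sigma(C\times Z),
\]
a difference of closed sets. By \eqref{e:stratum}, $\hat u\circ\sigma$ is of
Baire class~1 on the $\sigma$-compact space $(K^m\setminus C)\times Z$. Thus
for open $U$ the set $\hat u^{-1}(U)\cap(X_\vv+Z)$ is a continuous image of a
$\sigma$-compact set, and so it is $F_\sigma$. It follows that
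$\hat u\chi_{X_\vv+Z}\in\iB_1$. Any two of the sets $X_\vv+Z$ are equal or
disjoint. So by (ii), $\hat u$ is a uniform limit of finite sums of such
functions, which proves (iii).
\end{proof}

\begin{theorem}\label{t:main}
There are a system $S$ and functions $F^c\in\iB_1$ $(c\in2^\om)$ such that
each equation of $S$ is satisfied by $F^c$ for all but at most one $c$, and
$S$ has no Borel solution.
\end{theorem}

\begin{proof}
\emph{Step 1. The parameters.} Let $\eta_j=2^{-j-5}$ for $j\ge1$, and
$N_1=C_1=1$. Given $N_j$ and $C_j$, put $\eps_j=2^{-j}/N_j$. Choose positive
integers $k_j$ and $\rho_j$ such that, with $M_j=2jC_jk_j$ and
$r_j=\rho_j^2$,
\begin{equation}\label{e:par}
M_j\|\psi\|mq^{m-1}\le\eps_j\quad(m>\rho_j),\qquad 2r_j\le\eta_jk_j.
\end{equation}
This is possible because the first condition can be met with
$\rho_j=O(\log k_j)$ as $k_j\to\infty$. Put
\[
n_j=2jk_j,\qquad N_{j+1}=2n_jN_j,\qquad\delta_j=1/N_{j+1}.
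\]
Let $\iT_j$ be the space of real functions on $\ZZ$ spanned by
$i\mapsto\cos(2\pi li/n_j)$ and $i\mapsto\sin(2\pi li/n_j)$,
$0\le l\le r_j$. A nonzero element of $\iT_j$ has at most $2r_j$ zeros modulo
$n_j$. So there is a constant $L_j$ such that
\begin{equation}\label{e:interp}
\max|p|\le L_j\max_{i\in I}|p(i)|\qquad
(p\in\iT_j,\ I\subset\{0,\ldots,n_j-1\},\ |I|>2r_j).
\end{equation}
We complete the recursion by setting $C_{j+1}=(3j+1)L_jC_j$.

Consider the compact set
\[
Y=\Big\{\sum_{j\ge1}\Big(\frac{b_j}{2N_j}+a_j\delta_j\Big):
b_j\in\{0,1\},\ a_j\in\{0,\ldots,k_j-1\}\Big\}
\]
and the closed sets $Z_j=Y+\delta_j\ZZ$. The $i$th term of the series is at
most $3/(4N_i)$, and $N_{i+1}\ge8N_i$. So the terms after the $j$th add up to
at most $6\delta_j/7$, and $\lfloor z/\delta_j\rfloor$ is locally constant on
$Z_j$. For $z\in Z_j$ write $\lfloor z/\delta_j\rfloor=bn_j+a$ with integers
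$b$ and $0\le a<n_j$, and put $a_j(z)=a$, $s_j(z)=(-1)^b$. On $Y$ these
functions recover $a_j$ and $(-1)^{b_j}$. In particular the digits of a point
of $Y$ are unique. Let $\nu$ be the probability measure on $Y$ under which
all digits are independent and uniform.

The group $H=\langle\QQ\cup Y\rangle$ is meager. Indeed, the sum of $s$
copies of $Y-Y$ is covered by $\prod_{i\le j}(2s+1)2sk_i$ intervals of length
$2s\delta_j=2s/\prod_{i\le j}4ik_i$, so it is a compact nullset. We apply the
construction preceding Lemma \ref{l:code} to this $H$ and to
$K=\prod_{j\ge1}K(k_j)$. The points of $K$ are written as
$t=(\tau_1,\tau_2,\ldots)$.

For $c\in2^\om$ define
\[
O_j^c=\{(t,z)\in K\times Z_j:\tau_j[c]=a_j(z)\},\qquad
u_j^c(t,z)=M_js_j(z)\chi_{O_j^c}(t,z).
\]
Since $O_j^c$ is open, $u_j^c$ is of Baire class~1, and so is
$g_j^c=\widehat{u_j^c}$. Translation by $1/(2N_j)=n_j\delta_j$ preserves
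$a_j$ and changes the sign of $s_j$. Hence
\begin{equation}\label{e:anti}
g_j^c\big(x+1/(2N_j)\big)=-g_j^c(x)\qquad(x\in\RR).
\end{equation}
In the next two steps $c$ is fixed, and we mostly omit it from the notation.

\medskip
\emph{Step 2. There is an open set $V_j\supset\{|g_j|>\eps_j\}$, periodic mod
$1/(2N_j)$, such that
\[
I_j(y)=\{0\le i<n_j:y+i\delta_j\in V_j\}
\]
has at most $r_j$ elements for every $y\in\RR$.}

By Lemma \ref{l:code}(ii) and \eqref{e:par}, $\{|g_j|>\eps_j\}$ is covered by
finitely many sets $X_\vv+Z_j$ with $\vv$ of length at most $\rho_j$. Fix
$m\le\rho_j$, and let $X$ be the union of those in which $\vv$ has length
$m$. Writing the points of $X$ as $x+z$ with $x\in G$ and $z\in Z_j$, put
\[
B=\{x+z\in X:(t,z)\in O_j\text{ for some }t\in\supp x\}.
\]
Then $g_j=0$ on $X\setminus B$. The set $X$ is periodic mod $\delta_j$, and
$B$ is periodic mod $1/(2N_j)$. For $x+z\in X$, at most $m$ of the points
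$x+z+i\delta_j$ $(0\le i<n_j)$ lie in $B$, since the numbers
$a_j(z+i\delta_j)$ are distinct and $|\supp x|=m$.

We claim that $B$ is relatively open in $X$. Suppose that points
$x_n+z_n\in X\setminus B$ converge to $x+z\in B$. Passing to a subsequence,
we may assume that $x_n=\sum_iv^i\cdot t_i^n$ for a fixed $\vv$, where
$\supp x_n=\{t_1^n,\ldots,t_m^n\}$ and $t_i^n\to t_i$. Then $z_n$ converges
in $Z_j$, and $G\cap H=\{0\}$ yields $z_n\to z$ and $x=\sum_iv^i\cdot t_i$.
So $(t_i,z)\in O_j$ for some $i$. But then $(t_i^n,z_n)\in O_j$ for large
$n$, a contradiction.

We extend $B$ to an open subset of $\RR$ by Kuratowski's formula
\[
U_m=\{y\in\RR:\dist(y,B)<\dist(y,X\setminus B)\},
\]
where the distance from the empty set is $\infty$. This set contains $B$ and
is periodic mod $1/(2N_j)$. Suppose that $y+i\delta_j\in U_m$ for all $i$ in
a nonempty set $I\subset\{0,\ldots,n_j-1\}$. For $i\in I$ we have
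\[
\dist(y,X)=\dist(y+i\delta_j,X)<\dist(y+i\delta_j,X\setminus B).
\]
So if $y'\in X$ and $|y-y'|$ is close enough to $\dist(y,X)$, then
$y'+i\delta_j\in B$ for all $i\in I$. Hence $|I|\le m$. Since
$1+\ldots+\rho_j\le r_j$, the set $V_j=\bigcup_{m\le\rho_j}U_m$ is as
required.

\medskip
\emph{Step 3. The functions $F^c$ and the system.} We add up the $g_j$ with
weights modelled on Riesz products. Put
\[
P_j(y)=\prod_{i\in I_j(y)}\Big(1-\cos\frac{2\pi i}{n_j}\Big),\qquad
p_j(y)=\frac{n_jP_j(y)}{\sum_{l<n_j}P_j(y+l\delta_j)}.
\]
By the periodicity of $V_j$,
\[
P_j(y+l\delta_j)=\prod_{i\in I_j(y)}\Big(1-\cos\frac{2\pi(i-l)}{n_j}\Big).
\]
As a function of $l$ this is a nonnegative element of $\iT_j$, and it is not
identically zero because $r_j<n_j$. Thus $p_j$ is well defined, it is
periodic mod $1/(2N_j)$, it vanishes on $V_j$, and $0\le p_j\le n_j$.
Moreover, for each $y$ the function $l\mapsto p_j(y+l\delta_j)$ belongs to
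$\iT_j$ and has mean $1$. The value $p_j(y)$ depends only on $I_j(y)$, that
is, on the membership of $y$ in finitely many open sets. So $p_j\in\iB_1$.
Define
\[
F_j=\sum_{i\ge j}p_jp_{j+1}\cdots p_{i-1}\,g_i,\qquad F^c=F_1.
\]
On each open set $V_i$ $(i\ge j)$ the terms after the $i$th vanish. On the
closed set $\RR\setminus\bigcup_{i\ge j}V_i$ the series converges uniformly,
since its $i$th term is at most $N_i\eps_i=2^{-i}$ in modulus. Therefore
$F_j$ is defined everywhere, and its restrictions to countably many
$F_\sigma$ sets covering $\RR$ are of Baire class~1. Hence $F^c\in\iB_1$.

Let $E_N=\frac1N\sum_{i<N}T_{i/N}$. On functions periodic mod $1$ we have
$E_{N'}E_N=E_{N'}$ whenever $N$ divides $N'$. The function $F_j$ is periodic
mod $1/N_j$, and $F_j=g_j+p_jF_{j+1}$. By \eqref{e:anti} and the properties
of $p_j$,
\[
E_{2N_j}F_j=p_jF_{j+1},\qquad E_{N_{j+1}}(p_jF_{j+1})=F_{j+1}.
\]
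By induction, $E_{N_j}F^c=F_j$ and $E_{2N_j}F^c=p_jF_{j+1}$. Put
\[
R_j=E_{N_j}-E_{2N_j},\qquad
Q_j=\Delta_{\delta_j}\prod_{l=1}^{r_j}
\Big(T_{\delta_j}-2\cos\frac{2\pi l}{n_j}\,T_0+T_{-\delta_j}\Big).
\]
Note that $Q_jf=0$ iff $i\mapsto f(y+i\delta_j)$ belongs to $\iT_j$ for every
$y$. We have shown that for all $c$ and $j$
\begin{equation}\label{e:Fc}
\Delta_1F^c=0,\qquad Q_jE_{2N_j}F^c=0,\qquad R_jF^c=g_j^c.
\end{equation}
Now let
\[
S=\{(D,g)\in\iD\times\RR^\RR:DF^c=g\text{ for all but at most one }c\in2^\om\}.
\]
Suppose, towards a contradiction, that $F$ is a Borel solution of $S$.

\medskip
\emph{Step 4. There is $t\in K$ such that $f=D_tF$ satisfies}
\begin{equation}\label{e:large}
\nu\{y\in Y:jC_j\le|(R_jf)(y)|\le3jC_j\}\ge1-\eta_j\qquad(j\ge1).
\end{equation}

By \eqref{e:Fc} and Lemma \ref{l:code}(i), $D_tR_jF^c$ is the image of
$u_j^c(t,\cdot)$ under a linear map that depends on neither $t$ nor $c$. This
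has three consequences.

First, if $t$ and $t'$ have the same $j$th coordinate, then
$((D_t-D_{t'})R_j,0)\in S$. So for $y\in Y$ we may write
$(D_tR_jF)(y)=h_{j,y}(\tau_j)$. The function $h_{j,y}(\tau)$ is Borel in
$(y,\tau)$, because $F$ is Borel and the $\iota_l$ are continuous.

Second, if the $j$th coordinates of $t_1,\ldots,t_n$ satisfy \eqref{e:rel}
for all but at most one $c$, then $\sum_i\alpha_iu_j^c(t_i,\cdot)=0$ for
these $c$, and so $(\sum_i\alpha_iD_{t_i}R_j,0)\in S$. Hence $h_{j,y}$
satisfies the assumption of Lemma \ref{l:average}.

Third, if $\tau_j=\bar a$, then $D_tR_jF^c$ does not depend on $c$, and
therefore it equals $D_tR_jF$. So $h_{j,y}(\bar a)$ is $M_js_j(y)$ for
$a=a_j(y)$, and $0$ for all other $a<k_j$.

By Lemma \ref{l:average}, for every $y\in Y$ the variables
$|h_{j,y}(\tau^\ell)|$ converge in probability to $M_j/k_j=2jC_j$. By
dominated convergence and Fubini's theorem, the expectation of
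\[
\nu\{y\in Y:|h_{j,y}(\tau^\ell)|\notin[jC_j,3jC_j]\}
\]
tends to $0$. So this measure is at most $\eta_j$ for some labeling $\tau_j$.
Then $t=(\tau_1,\tau_2,\ldots)$ satisfies \eqref{e:large}.

\medskip
\emph{Step 5. The contradiction.} Let $f$ be as in Step 4, and put
$f_j=E_{N_j}f$ and $f_j^*=E_{2N_j}f$. Then $f_1=f$ and $f_j-f_j^*=R_jf$. The
first two equations in \eqref{e:Fc} belong to $S$, and $\iD$ is commutative.
So $f$ is periodic mod $1$, and for every $y$ the function
$i\mapsto f_j^*(y+i\delta_j)$ belongs to $\iT_j$. Its mean is $f_{j+1}(y)$.

Since $f$ is Borel, there is $C\ge1$ with $\nu\{y\in Y:|f(y)|>C\}\le1/8$. Put
\[
\beta_j=\nu\{y\in Y:|f_j(y)|>CC_j\}.
\]
Call $y\in Y$ \emph{$j$-good} if $|f_j(y)|\le CC_j$ and
$jC_j\le|(R_jf)(y)|\le3jC_j$. The points that are not $j$-good have measure
at most $\beta_j+\eta_j$, and $|f_j^*|\le(3j+1)CC_j$ at the $j$-good points.

Split $Y$ into fibres by fixing all digits except $a_j$. Each fibre is an
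arithmetic progression of length $k_j$ and difference $\delta_j$. If a fibre
contains more than $2r_j$ points that are $j$-good, then \eqref{e:interp}
shows that $|f_j^*|\le CC_{j+1}$ on the whole coset of $\delta_j\ZZ$
containing it, and hence $|f_{j+1}|\le CC_{j+1}$ on the fibre. By Fubini's
theorem, the $j$-good points with $|f_{j+1}|>CC_{j+1}$ have measure at most
$2r_j/k_j\le\eta_j$. Thus $\beta_{j+1}\le\beta_j+2\eta_j$, and for every $j$
\[
\beta_j+\eta_j\le\frac18+2\sum_{i\ge1}\eta_i<\frac12 .
\]

Take $j>C$. Changing the digit $b_j$ preserves $\nu$, so there are $j$-good
points $y,y'$ with $|y-y'|=1/(2N_j)$. As $f_j$ is periodic mod $1/N_j$, we
have $f_j^*(y)=(f_j(y)+f_j(y'))/2$. Therefore
\[
jC_j\le|(R_jf)(y)|=\tfrac12|f_j(y)-f_j(y')|\le CC_j,
\]
which is impossible.
\end{proof}

\begin{corollary}\label{c:main}
If $\iB_1\subset\iF\subset\{f:f\text{ is Borel}\}$, then
$\solc(\iF)=(2^\om)^+$. In particular, this holds for the class of Borel
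functions and for $\iB_\alpha$, $1\le\alpha<\om_1$.
\end{corollary}

\begin{proof}
A subsystem of $S$ of size less than $2^\om$ excludes fewer than $2^\om$
values of $c$, so it has a solution in $\iB_1$. As $S$ has no solution in
$\iF$, we get $\solc(\iF)>2^\om$. The upper bound holds for every class.
\end{proof}

\begin{remark}
So the answer to \cite[Question 7.5]{EL}, whether $\solc(\iB_1)=\om_1$, is
negative. Of the two values proposed for the Borel functions in
\cite[Question 6.4]{EL}, $(2^\om)^+$ is always correct, and $\om_2$ is
correct exactly when the Continuum Hypothesis holds.
\end{remark}

\section{Lebesgue and Baire measurable functions}\label{s:LB}

Throughout this section $\iI$ is $\iN$ or $\iM$.

\begin{definition}
A family $\iH$ of nonempty finite subsets of $\RR$ is \emph{$\iI$-small} if
it has a transversal in $\iI$, that is, some $N\in\iI$ meets every member of
$\iH$. Let $\tr(\iI)$ be the least $\kappa$ such that every family that is
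not $\iI$-small has a subfamily of size less than $\kappa$ that is not
$\iI$-small.
\end{definition}

\begin{remark}\label{r:tr}
We may replace $\RR$ by $2^\om$, since there is an $\iI$-preserving bijection
between the two spaces. For families of singletons the definition asks how
far a set outside $\iI$ can be shrunk while staying outside $\iI$. Thus
$\tr(\iI)$ is a version for finite sets, with a strict inequality, of the
shrinking number studied by Kada and Yuasa \cite{KY}. The family of all
singletons shows that $\tr(\iI)\ge[\non(\iI)]^+\ge\om_2$. Choosing a member
of $\iH$ disjoint from each set in a cofinal subfamily of $\iI$ shows that
$\tr(\iI)\le[\cof(\iI)]^+$.
\end{remark}

The equations $(\sum_iA_iD_i,\sum_iA_ig_i)$, where the sums are finite,
$A_i\in\iD$ and $(D_i,g_i)\in S$, are called \emph{deducible} from $S$. We
shall use the following results \cite[Theorems 5.1, 8.4 and 8.5]{EL}.

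\begin{fact}\label{f:EL}
Let $S$ be a system.
\begin{enumerate}
\item[(i)] If all countable subsystems of $S$ are solvable in $\iL_\iI$, then
some $f\in\iL_\iI$ satisfies each equation of $S$ $\iI$-almost everywhere.
\item[(ii)] Let $S$ be solvable and $N\subset\RR$. Then $S$ has a solution
vanishing outside $N$ iff $N$ meets $\supp D$ for every $(D,g)$ deducible
from $S$ with $g(0)\ne0$.
\item[(iii)] If $S$ is solvable in $\iL_\iI$ and each right hand side
vanishes $\iI$-almost everywhere, then some solution vanishes $\iI$-almost
everywhere.
\end{enumerate}
\end{fact}

These results turn a system into a family of finite sets. The next lemma
lets us go in the opposite direction.

\begin{lemma}\label{l:W}
There are a map $\alpha:2^\om\to\RR$ and sets $W,B\subset\RR$ such that
$0\in B$, $|B|=2^\om$, $W+b=W$ for all $b\in B$, and the following hold.
\begin{enumerate}
\item[(i)] If $A\subset2^\om$ is in $\iI$, then $\alpha(A)+W\in\iI$.
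\item[(ii)] If $N\subset\RR$ is in $\iI$, then there is $A\subset2^\om$ in
$\iI$ such that for all $x^1,\ldots,x^m\in2^\om\setminus A$ and
$b^1,\ldots,b^m\in B$ (repetitions allowed) some $w\in W$ satisfies
$\alpha(x^i)+b^i+w\notin N$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_j=2^{j^2}$ for $j\ge0$, and put
\begin{gather*}
\alpha(x)=\sum_{j\ge0}\frac{x_j}{2q_j},\qquad
B=\Big\{\sum_{j\ge2}\frac{d_j}{q_j}:d_j\in\{0,1\}\Big\},\\
W=\{s\in\RR:\dist(q_js,[0,\tfrac12]+\ZZ)=O(2^{-j})\text{ as }j\to\infty\}.
\end{gather*}
Modulo $1$ we have $q_j\alpha(x)=x_j/2+O(2^{-j})$ and $q_jb=O(2^{-j})$,
uniformly in $x\in2^\om$ and $b\in B$. Hence $W+b=W$, and
\begin{equation}\label{e:W}
s\in\alpha(x)+W\ \Longrightarrow\
\dist\big(q_js,\tfrac{x_j}2+[0,\tfrac12]+\ZZ\big)=O(2^{-j}).
\end{equation}
Let $\xi_j(s)=\lfloor2q_js\rfloor\bmod2$; this is the binary digit of $s$ in
position $j^2+1$.

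\emph{The case $\iI=\iN$.} By the Borel--Cantelli lemma, almost every $s$
satisfies $\dist(q_js,\frac12\ZZ)\ge j^{-2}$ for all large $j$. If such an
$s$ lies in $\alpha(A)+W$, then by \eqref{e:W} the sequence $(\xi_j(s))_j$ is
a finite modification of an element of $A$. The $\xi_j$ are independent fair
bits on each interval $[n,n+1)$, so (i) follows.

For (ii) we may assume that $N$ is Borel. Let $w\in[0,1]$ be a random number
whose binary digits are $0$ in the positions $j^2+1$, and independent fair
bits elsewhere. Then $w\in W$. If $x$ is uniform in $2^\om$ and independent
of $w$, then $\alpha(x)+w$ is uniform in $[0,1]$. So by Fubini's theorem
\[
A=\{x:\Pr(\alpha(x)+w\in N)>0\}
\]
is null. For $j\ge1$ the positions $j^2+2,\ldots,(j+1)^2$ form a block of
$2j$ free digits. The event $E$ that no block consists entirely of ones has
probability $\prod_{j\ge1}(1-4^{-j})>0$. On $E$, adding $b\in B$ increases
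the $j$th block, read as an integer, by $d_{j+1}$, with no carry out of the
block. Therefore $\Pr(E\text{ and }w+b\in R)\le\Pr(w\in R)$ for every Borel
set $R$. So if $x^1,\ldots,x^m\notin A$, then almost every outcome in $E$
gives a suitable $w$.

\emph{The case $\iI=\iM$.} Let $x^*$ and $(I_l)$ be given by Fact
\ref{f:meager} for $A$. For $l\ge1$ consider the open set
\[
U_l=\{s:\dist(q_js,\tfrac{x^*_j}2+\tfrac14+\ZZ)<\tfrac18
\text{ for all }j\in I_l\}.
\]
It is nonempty, because $q_{j+1}\ge8q_j$ for $j\ge1$, and it is periodic mod
$1/q_{\min I_l}$. So the points lying in infinitely many $U_l$ form a dense
$G_\delta$ set. If such a point belongs to $\alpha(x)+W$, then by \eqref{e:W}
$x$ agrees with $x^*$ on infinitely many $I_l$, and so $x\notin A$. This
proves (i).

For (ii), cover $N$ by an increasing sequence of nonempty compact nowhere
dense sets $R_l$. Each set $R_l+q_j^{-1}\ZZ$ is closed and nowhere dense. So
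we can choose recursively $0=j_0<j_1<\ldots$ and reals $s_l$ with
\begin{equation}\label{e:sl}
\dist(s_l,R_l+q_{j_l}^{-1}\ZZ)>1/q_{j_{l+1}}.
\end{equation}
Put $I_l=[j_l,j_{l+1})$ and $x^*_j=\xi_j(s_l)$ for $j\in I_l$. Let $A$ be the
meager set of those $x$ that agree with $x^*$ on only finitely many $I_l$.

Given $x^i\notin A$ and $b^i\in B$, choose pairwise disjoint infinite sets
$J_i\subset\om$ such that $x^i$ agrees with $x^*$ on $I_l$ for all
$l\in J_i$. Put $y_l=s_l-\alpha(x^i)-b^i$ for $l\in J_i$, and $y_l=0$ for the
remaining $l$. Let $w\in[0,1]$ be the number whose binary digits in the
positions $j_l^2+1,\ldots,j_{l+1}^2$ are those of the fractional part of
$y_l$, for every $l$. Then
\begin{equation}\label{e:wy}
\dist(w-y_l,q_{j_l}^{-1}\ZZ)\le1/q_{j_{l+1}}.
\end{equation}
By \eqref{e:sl} and \eqref{e:wy}, $\alpha(x^i)+b^i+w\notin R_l$ for all
$l\in J_i$, so this point is not in $N$.

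It remains to see that $w\in W$. Let $j\in I_l$. If $l\in J_i$, then
$x^i_j=\xi_j(s_l)$, and so $\dist(q_jy_l,[0,\frac12]+\ZZ)=O(2^{-j})$
uniformly in $l$. For the other $l$ this is trivial. Finally, \eqref{e:wy}
gives $\dist(q_jw-q_jy_l,\ZZ)\le q_j/q_{j+1}\le2^{-j}$.
\end{proof}

\begin{theorem}\label{t:tr}
$\solc(\iL_\iI)=\tr(\iI)$. In particular,
$\solc(\iL_\iI)\ge[\non(\iI)]^+$.
\end{theorem}

\begin{proof}
The inequality $\le$ is obtained by refining the proof of
\cite[Theorem 8.6]{EL}. Suppose that all subsystems of $S$ of size less than
$\tr(\iI)$ are solvable in $\iL_\iI$. Subtracting the function provided by
Fact \ref{f:EL}(i), we may assume that each right hand side vanishes
$\iI$-almost everywhere. The system $S$ is solvable, since its finite
subsystems are. Put
\[
\iH=\{\supp D:(D,g)\text{ is deducible from }S,\ g(0)\ne0\}.
\]
Any subfamily of size less than $\tr(\iI)$ comes from equations deducible
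from a subsystem of size less than $\tr(\iI)$. By Fact \ref{f:EL}(iii) and
(ii), the subfamily is $\iI$-small. Hence $\iH$ is $\iI$-small. By Fact
\ref{f:EL}(ii), $S$ has a solution vanishing $\iI$-almost everywhere, and
this solution is in $\iL_\iI$.

For the converse, let $\iH$ be a family of nonempty finite subsets of $2^\om$
whose subfamilies of size less than $\solc(\iL_\iI)$ are $\iI$-small. We show
that $\iH$ is $\iI$-small. Take $\alpha,W,B$ from Lemma \ref{l:W}. Since
$|B|=2^\om$, we can choose rationally independent numbers $b(e,x)\in B$,
indexed by the pairs $x\in e\in\iH$. Extend them to a Hamel basis, and let
$a_{e,x}:\RR\to\QQ$ be the coordinate function of $b(e,x)$. Consider the
system
\begin{equation}\label{e:sys}
\sum_{x\in e}T_{\alpha(x)}\Delta_{b(e,x)}f=\chi_W\qquad(e\in\iH).
\end{equation}

Suppose that $\iH'\subset\iH$ has a transversal $A\in\iI$. Pick
$x_e\in e\cap A$ for $e\in\iH'$, and put
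\[
f=\sum_{e\in\iH'}a_{e,x_e}\,\chi_{\alpha(x_e)+W}.
\]
At each point only finitely many terms are nonzero. The function $f$ vanishes
outside $\alpha(A)+W\in\iI$, so $f\in\iL_\iI$. Let $x\in e\in\iH'$. As $W$ is
periodic mod $b(e,x)$, the function $\Delta_{b(e,x)}f$ equals
$\chi_{\alpha(x)+W}$ if $x=x_e$, and $0$ otherwise. Thus $f$ solves the
equations indexed by $\iH'$.

Consequently the whole system \eqref{e:sys} is solvable in $\iL_\iI$. Lemma
\ref{l:W}(i), applied to a singleton, shows that $W\in\iI$. So by Fact
\ref{f:EL}(iii) there is a solution $f$ vanishing outside some $N\in\iI$. Let
$A$ be given by Lemma \ref{l:W}(ii) for this $N$. If some $e\in\iH$ were
disjoint from $A$, we could find $w\in W$ such that $f$ vanishes at
$\alpha(x)+w$ and at $\alpha(x)+b(e,x)+w$ for all $x\in e$. At the point $w$,
equation \eqref{e:sys} would read $0=1$. Hence $A$ is a transversal of $\iH$.
\end{proof}

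We now show that, unlike in the Borel case, the value can be placed well
inside the range allowed by \eqref{e:old}. Let $V_J$ denote the extension of
the ground model $V$ by random reals (if $\iI=\iN$) or Cohen reals (if
$\iI=\iM$) indexed by the set $J$. We use the following standard facts; see
\cite{Ku}. The forcing is ccc, and every real has a name depending on
countably many coordinates. The ground model reals do not belong to $\iI$ in
the extension. For $J\subset\theta$ in $V$, the model $V_\theta$ is an
extension of $V_J$ of the same kind. If $\theta^\om=\theta$ is infinite, then
$\non(\iI)=\om_1$ and $\cof(\iI)=2^\om=\theta$ in $V_\theta$. The upper bound
below is a reflection argument of the usual type for these models; compare the
work on shrinkability in \cite{KY}.

\begin{theorem}\label{t:force}
Suppose that $\non(\iI)=2^\om=\lambda\le\theta=\theta^\om$ in $V$. Then in
$V_\theta$
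\[
\non(\iI)=\om_1,\qquad\solc(\iL_\iI)=\lambda^+,\qquad\cof(\iI)=2^\om=\theta.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t:tr} we have to compute $\tr(\iI)$. By ccc, any set of fewer
than $\lambda$ ground model reals is contained in a ground model set of size
less than $\lambda$, and so it belongs to $\iI$. The singletons of the ground
model reals therefore show that $\tr(\iI)>\lambda$.

Now let $\iH\in V_\theta$ be a family that is not $\iI$-small, and fix a name
for it that is forced to have this property. To each nice name $\dot N$ for
(a code of) a Borel set in $\iI$ assign a nice name $\dot e(\dot N)$ for a
member of $\iH$ disjoint from $\dot N$. A set of $\lambda$ coordinates
supports only $\lambda^\om=\lambda$ nice names for reals. Closing off in
$\om_1$ steps, we find in $V$ a set $J\subset\theta$ of size $\lambda$ that
supports $\dot e(\dot N)$ whenever it supports $\dot N$. The values of these
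names $\dot e(\dot N)$ form a family $\iH_0\subset\iH$ of size at most
$\lambda$. It belongs to $V_J$ and is not $\iI$-small there. It suffices to
prove that $\iH_0$ is not $\iI$-small in $V_\theta$.

Suppose that it has a Borel transversal in $\iI$. Over $V_J$, a name for this
transversal depends on a single generic real. So in $V_J$ there are a Borel
set $R\subset2^\om\times\RR$ with all sections $R_s$ in $\iI$, and a Borel
set $Q\subset2^\om$, $Q\notin\iI$, which forces that the section of $R$ at
the generic real meets every member of $\iH_0$. Work in $V_J$. For each
$e\in\iH_0$ we have $R_s\cap e\ne\emptyset$ for $\iI$-almost every $s\in Q$.
As $e$ is finite, it meets the set
\[
N=\{x\in\RR:\{s:(s,x)\in R\}\notin\iI\}.
\]
By the theorem of Fubini or of Kuratowski and Ulam, $N\in\iI$. So $\iH_0$ is
$\iI$-small in $V_J$, a contradiction.
\end{proof}

\begin{corollary}
For each of $\iI=\iN$ and $\iI=\iM$ it is consistent with ZFC that
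\[
[\cf(\non(\iI))]^+=[\non(\iI)]^+<\solc(\iL_\iI)<[\cof(\iI)]^+.
\]
It is also consistent that $\solc(\iL_\iI)=\om_2$ while the continuum is
arbitrarily large.
\end{corollary}

\begin{proof}
For the first statement start from a model of Martin's Axiom and
$2^\om=\om_2$, and take $\theta=\om_3$. For the second, start from a model of
the Continuum Hypothesis.
\end{proof}

Thus neither of the equalities proposed in \cite[Question 8.9]{EL} is
provable in ZFC. We do not know whether the description in Theorem \ref{t:tr}
can be simplified as follows.

\begin{question}
Is it provable in ZFC that $\tr(\iI)$ is unchanged if only families of
singletons are allowed in its definition?
\end{question}

\end{document}
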